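\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}

\title{A short proof of existence for the Kazdan-Warner equation with sign-changing prescribed function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sun and Zhu that the equation
\begin{align*}
-\Delta u=8\pi\left(\frac{he^{u}}{\int_{\Sigma}he^{u}}-1\right)
\end{align*}
on a closed Riemann surface of unit area has a minimizing solution if $h$ is positive somewhere and $\Delta\ln h+8\pi-2K>0$ at a maximum point of $2\ln h^++A$. Here $K$ is the Gaussian curvature and $A$ is the regular part of the Green function. The blow-up analysis of earlier proofs is replaced by one inequality on conformal discs, which holds for every function in $H^1(\Sigma)$ and comes from completing a square. The glued test functions are replaced by a single formula in the Green function.
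\end{abstract}

\begin{keyword}
Kazdan-Warner equation \sep sign-changing prescribed function \sep Onofri inequality \sep existence.
\MSC[2020] 35B33 \sep 58J05
\end{keyword}

\end{frontmatter}

\section{Introduction}

Throughout, $\Sigma$ is a closed connected Riemann surface with a conformal metric of unit area, area element $\dif\mu$ and Gaussian curvature $K$. We fix $h\in C^\infty(\Sigma)$ with $\max_\Sigma h>0$ and put
\begin{align*}
E(u)=\frac{1}{16\pi}\int_\Sigma\abs{\nabla u}^2+\int_\Sigma u,\qquad
J_{8\pi}(u)=E(u)-\ln\abs{\int_\Sigma he^u}.
\end{align*}
The Euler-Lagrange equation of $J_{8\pi}$ is the Kazdan-Warner equation
\begin{align}\label{eq:KW}
-\Delta u=8\pi\left(\frac{he^{u}}{\int_{\Sigma}he^{u}}-1\right).
\end{align}
Adding a constant to $u$ does not change $J_{8\pi}$. Minimizing under the usual normalization $\int_\Sigma he^u=1$ is therefore the same as minimizing in
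\begin{align*}
X=\set{u\in H^1(\Sigma):\int_\Sigma he^u>0}.
\end{align*}

Equation \eqref{eq:KW} goes back to Kazdan and Warner \cite{KW}, and on the round sphere it is the Nirenberg problem. At the parameter $8\pi$ the Trudinger-Moser inequality \cite{Moser,Fontana} bounds the functional from below but does not make it coercive. Ding, Jost, Li and Wang \cite{DJLW} found a sufficient condition for a minimizer when $h>0$. Their theorem was extended to $h\geq0$ by Yang and X.~Zhu \cite{YZ}, and to sign-changing $h$ by Sun and J.~Zhu \cite{SZ}. The sign-changing case was later treated with flows by Wang and Yang \cite{WY} and by Li and Xu \cite{LX}, and with the maximum principle by X.~Zhu \cite{Zhu}. The variational proofs \cite{SZ,Zhu} follow subcritical minimizers through a blow-up. They need the Brezis-Merle estimate \cite{BM}, the Chen-Li classification \cite{CL1}, an energy estimate on the neck, and the test function computation of \cite{DJLW}.

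The proof in this paper needs none of these. Let $G$ be the Green function and $A$ its regular part:
\begin{align*}
\Delta G(\cdot,p)=1-\delta_p,\qquad\int_\Sigma G(\cdot,p)=0,\qquad
8\pi G(x,p)=-4\ln\mathrm{dist}(x,p)+A(p)+o(1)\quad\text{as } x\to p.
\end{align*}
A \emph{conformal disc} is a set $D=\set{\abs{z}<1}\subset\Sigma$, where $z$ is a holomorphic coordinate defined near $\overline D$ which maps $\overline D$ onto the closed unit disc. Its center is the point $z=0$, and we write $D'=\set{\abs z<1/2}$. Our tool is the following estimate, which involves neither $h$ nor any equation.

\begin{theorem}\label{thm:local}
For every conformal disc $D$ and every $u\in H^1(\Sigma)$,
\begin{align}
\int_D\left(1-\abs z^2\right)^2e^{u-A/2}\dif\mu&\leq\pi e^{1+E(u)},\label{eq:sharp}\\
\int_{D'}e^u\dif\mu&\leq C_D\exp\left(E(u)-\frac1{32\pi}\int_{\Sigma\setminus D}\abs{\nabla u}^2\right),\label{eq:outside}
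\end{align}
where $C_D$ does not depend on $u$.
\end{theorem}

By \eqref{eq:outside}, a minimizing sequence can lose compactness only by concentrating at one point, and \eqref{eq:sharp} bounds the mass at that point. With $h^+=\max\set{h,0}$, this leads to the level
\begin{align*}
\Lambda(h)=-1-\ln\pi-\max_\Sigma\left(\ln h^++\frac12A\right).
\end{align*}

\begin{theorem}\label{thm:value}
{\rm(i)} If $h(p)>0$, there are smooth functions $\phi_\varepsilon\in X$ such that, as $\varepsilon\searrow0$,
\begin{align}\label{eq:expansion}
J_{8\pi}(\phi_\varepsilon)=-1-\ln\pi-\left(\ln h(p)+\frac12A(p)\right)-\frac{L(p)}4\,\varepsilon\ln\varepsilon^{-1}+O(\varepsilon),
\end{align}
where $L=\Delta\ln h+8\pi-2K+\abs{\nabla\left(\ln h+\frac12A\right)}^2$. In particular $\inf_XJ_{8\pi}\leq\Lambda(h)$.

{\rm(ii)} If $u_n$ is a minimizing sequence for $J_{8\pi}$ in $X$ with $\int_\Sigma\abs{\nabla u_n}^2\to\infty$, then $\inf_XJ_{8\pi}=\Lambda(h)$. Moreover, along a subsequence, the measures $e^{u_n}\dif\mu/\int_\Sigma he^{u_n}$ converge weakly to $\delta_{p_0}/h(p_0)$, where $p_0$ is a maximum point of $2\ln h^++A$.
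\end{theorem}

The existence theorem \cite[Theorem 1.4]{SZ} follows by the direct method. Its hypothesis is needed at only one maximum point.

\begin{theorem}\label{thm:main}
Let $h\in C^\infty(\Sigma)$ be positive somewhere, and suppose that
\begin{align}\label{eq:DJLW}
\Delta\ln h+8\pi-2K>0
\end{align}
at some maximum point of $2\ln h^++A$. Then $J_{8\pi}$ attains its infimum over $X$, and every minimizer is a smooth solution of \eqref{eq:KW}.
\end{theorem}

\begin{rem}
The minimizers in \cite{SZ,Zhu} are normalized by $\int_\Sigma he^u=1$, so they belong to $X$. The restriction to $X$ is necessary: over all of $H^1(\Sigma)$ there may be no minimizer, see Remark \ref{rem:sign}. Our argument also gives \cite[Theorem 1.3]{SZ}, see Remark \ref{rem:sub}. The blow-up rate formula \cite[Theorem 1.1]{SZ} is a separate result, which we neither use nor reprove.
\end{rem}

\begin{rem}
The level $\Lambda(h)$ and the coefficient in \eqref{eq:expansion} were found in \cite{DJLW}, and several other ideas below have earlier sources. Lemma \ref{lem:disc} is due to Carleson and Chang \cite{CC}. Iula and Mancini \cite{IM} used it to bound the concentration level of $\int e^{4\pi u^2}$. The exclusion of two concentration points is the principle behind the improved inequalities of Aubin \cite{Aubin} and Chen and Li \cite{CL2}, and the overall scheme is concentration-compactness in the sense of Lions \cite{Lions}. Okikiolu \cite{Ok} proved a threshold theorem of the same kind for the dual logarithmic Hardy-Littlewood-Sobolev functional, using the sharp inequality on the sphere and a subcritical approximation. Taking a function of the Green function as test function is the idea of harmonic transplantation, see Flucher \cite{Flucher}. The simplification here comes from the exact identities \eqref{eq:square} and \eqref{eq:energy}, which we have not found in the literature.
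\end{rem}

\section{Preliminary}

Apart from basic Sobolev and elliptic theory, we use only the Green function and the P\'olya-Szeg\H{o} inequality.

Write $G_q=G(\cdot,q)$. If $f\in H^1(\Sigma)$ is smooth near $q$, the definition of $G$ gives
\begin{align}\label{eq:green}
\int_\Sigma\nabla G_q\cdot\nabla f=f(q)-\int_\Sigma f.
\end{align}
In a holomorphic coordinate the metric is $e^{2\varphi}\abs{\dif z}^2$. We denote the flat Laplacian and area element by $\Delta_0$ and $\dif x$, so that $\dif\mu=e^{2\varphi}\dif x$ and $\Delta_0\varphi=-Ke^{2\varphi}$. The function
\begin{align}\label{eq:R}
R(z,y)=8\pi G(z,y)+4\ln\abs{z-y}\qquad\text{satisfies}\qquad R(y,y)=A(y)-4\varphi(y).
\end{align}
It is symmetric, and it is smooth because its flat Laplacian in the pair $(z,y)$ is $8\pi(e^{2\varphi(z)}+e^{2\varphi(y)})$. In particular $A$ is smooth.

The next lemma is the disc form of Onofri's inequality \cite{Onofri}. For completeness we include a proof, which is a one-dimensional version of the familiar duality with entropy (cf. \cite{CarlenLoss}).

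\begin{lem}[Carleson-Chang \cite{CC}]\label{lem:disc}
Let $\mathbb B\subset\mathbb R^2$ be the unit disc. For every $v\in H^1_0(\mathbb B)$,
\begin{align*}
\int_{\mathbb B}e^v\dif x\leq\pi\exp\left(1+\frac1{16\pi}\int_{\mathbb B}\abs{\nabla v}^2\dif x\right).
\end{align*}
\end{lem}

\begin{proof}
By Fatou's lemma it suffices to treat $v\in C_c^\infty(\mathbb B)$. The symmetric decreasing rearrangement of $\abs v$ is Lipschitz, is equimeasurable with $\abs v$, and has no larger Dirichlet integral \cite{PS}. So we may assume that $v$ is radial and Lipschitz. Let $y(t)$ be its value on $\abs x=e^{-t/2}$. Then $y$ is bounded, $y(0)=0$, and the claim becomes
\begin{align*}
\frac14\int_0^\infty y'^2\geq\ln M-1,\qquad M=\int_0^\infty e^{y-t}\dif t.
\end{align*}
Put $f=e^{y-t}/M$ and $F(t)=\int_t^\infty f$. Integration by parts gives $\int_0^\infty tf=\int_0^\infty F$ and
\begin{align*}
\int_0^\infty Fy'=\int_0^\infty fy=\int_0^\infty f\,(\ln M+\ln f+t)=\ln M+\int_0^\infty(f\ln f+F).
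\end{align*}
Now use $\frac14y'^2\geq Fy'-F^2$, and then $\xi\geq1+\ln\xi$ with $\xi=F(1-F)/f$:
\begin{align*}
\frac14\int_0^\infty y'^2-\ln M\geq\int_0^\infty\big(f\ln f+F(1-F)\big)\geq\int_0^\infty f\,\big(1+\ln(F(1-F))\big).
\end{align*}
Since $f=-F'$, the last integral equals $1+\int_0^1\ln(s(1-s))\dif s=-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}

\begin{proof}
Let $v\in H_0^1(D)$, extended by zero, minimize the coercive quadratic functional $v\mapsto E(u-v)$, and set $w=u-v$. The Euler-Lagrange equation says that $\Delta w=8\pi$ in $D$, so $w$ is smooth there. Testing this equation with $v$ gives
\begin{align}\label{eq:split}
E(u)=E(w)+\frac1{16\pi}\int_D\abs{\nabla v}^2.
\end{align}

Identify $D$ with $\mathbb B$ and fix $q\in D$. Let
\begin{align*}
G_q^D(z)=\frac1{2\pi}\ln\abs{\frac{1-\bar qz}{z-q}}
\end{align*}
be the Dirichlet Green function of $D$, extended by zero, and put $\Gamma_q=8\pi(G_q-G_q^D)$. The singularities cancel, so $\Gamma_q$ is Lipschitz on $\Sigma$ and $\Delta\Gamma_q=8\pi$ in $D$. By \eqref{eq:R},
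\begin{align}\label{eq:diag}
\Gamma_q(q)=A(q)-4\varphi(q)-4\ln\left(1-\abs q^2\right).
\end{align}
Suppose that $f\in H^1(\Sigma)$ and $\Delta f=8\pi$ in $D$. Since $G_q^D$ vanishes on $\partial D$ and $G_q$ has mean zero,
\begin{align*}
\int_D\nabla G_q^D\cdot\nabla f=-8\pi\int_DG_q^D=\int_\Sigma\Gamma_q.
\end{align*}
Subtracting this from \eqref{eq:green}, we get
\begin{align*}
\frac1{8\pi}\int_\Sigma\nabla\Gamma_q\cdot\nabla f=f(q)-\int_\Sigma f-\int_\Sigma\Gamma_q.
\end{align*}
The choices $f=w$ and $f=\Gamma_q$ now evaluate the following square:
\begin{align}\label{eq:square}
Q(q):=\frac1{16\pi}\int_\Sigma\abs{\nabla(w-\Gamma_q)}^2=E(w)-w(q)+\frac12\Gamma_q(q).
\end{align}
Together with \eqref{eq:split}, this gives, for almost every $q\in D$,
\begin{align*}
u(q)-\frac12\Gamma_q(q)+Q(q)=E(u)+v(q)-\frac1{16\pi}\int_D\abs{\nabla v}^2.
\end{align*}
Exponentiate and integrate in $q$ with respect to $\dif x$. On the left use \eqref{eq:diag}, and on the right use Lemma \ref{lem:disc} and the conformal invariance of the Dirichlet integral. The result is
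\begin{align}\label{eq:master}
\int_D\left(1-\abs z^2\right)^2e^{u-A/2+Q}\dif\mu\leq\pi e^{1+E(u)}.
\end{align}

Since $Q\geq0$, we obtain \eqref{eq:sharp}. Outside $D$ we have $w=u$ and $\Gamma_q=8\pi G_q$, so
\begin{align*}
Q(q)\geq\frac1{32\pi}\int_{\Sigma\setminus D}\abs{\nabla u}^2-4\pi\int_{\Sigma\setminus D}\abs{\nabla G_q}^2.
\end{align*}
The last integral is bounded uniformly for $q\in D'$. Hence \eqref{eq:master} also gives \eqref{eq:outside}.
\end{proof}

Covering $\Sigma$ by finitely many discs $D'$, we recover from \eqref{eq:outside} the Trudinger-Moser inequality
\begin{align}\label{eq:TM}
\int_\Sigma e^u\leq Ce^{E(u)},\qquad u\in H^1(\Sigma).
\end{align}
Thus $J_{8\pi}$ is bounded from below. Applied to multiples of $u$, \eqref{eq:TM} bounds $e^u$ in each $L^r$, $r<\infty$, on bounded subsets of $H^1(\Sigma)$. By Rellich's theorem and $\abs{e^a-e^b}\leq\abs{a-b}(e^a+e^b)$, the map $u\mapsto\int_\Sigma he^u$ is continuous along weakly convergent sequences. In particular $X$ is open.

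\section{Proof of Theorems \ref{thm:value} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:value} (i)]
Define on all of $\Sigma$
\begin{align*}
\sigma=\exp\left(\frac12A(p)-4\pi G_p\right),\qquad\phi_\varepsilon=-2\ln(\sigma+\varepsilon).
\end{align*}
By \eqref{eq:R}, $\sigma$ is smooth. It is positive away from $p$, and $\sigma/\mathrm{dist}(\cdot,p)^2\to1$ at $p$.

We first compute $E(\phi_\varepsilon)$. Since $\nabla\sigma=-4\pi\sigma\nabla G_p$,
\begin{align*}
\frac1{16\pi}\abs{\nabla\phi_\varepsilon}^2=-\frac{\sigma\,\nabla G_p\cdot\nabla\sigma}{(\sigma+\varepsilon)^2}=-\nabla G_p\cdot\nabla\Psi,\qquad\Psi=\ln(\sigma+\varepsilon)+\frac\varepsilon{\sigma+\varepsilon}.
\end{align*}
By \eqref{eq:green}, the integral of this expression is $\int_\Sigma\Psi-\ln\varepsilon-1$. Adding $\int_\Sigma\phi_\varepsilon$ and using $\int_\Sigma\ln\sigma=\frac12A(p)$, we find
\begin{align}\label{eq:energy}
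E(\phi_\varepsilon)=-1-\ln\varepsilon-\frac12A(p)-\int_\Sigma\ell\left(\frac\sigma\varepsilon\right),\qquad\ell(s)=\ln\left(1+\frac1s\right)-\frac1{1+s}.
\end{align}
The function $\ell$ is positive and decreasing, $\int_0^\infty\ell=1$, and $\mu\set{\sigma<s}\leq Cs$. So the last integral in \eqref{eq:energy} lies between $0$ and $C\varepsilon$.

To compute $\int_\Sigma he^{\phi_\varepsilon}$ we choose a coordinate adapted to $\sigma$. Let $\zeta$ be a holomorphic coordinate centered at $p$ with conformal factor one at $p$. The smooth function $\ln(\sigma/\abs\zeta^2)$ vanishes at $p$ and has Laplacian $-4\pi$. It therefore equals $2\,\mathrm{Re}\,P(\zeta)-\pi\abs\zeta^2+O(\abs\zeta^3)$ for some $P(\zeta)=a_1\zeta+a_2\zeta^2$. In the coordinate $z=\zeta e^{P(\zeta)}$ we have $\varphi(0)=0$ and, with $s=\abs z^2$,
\begin{align}\label{eq:sigma}
\sigma=s\left(1-\pi s+O(s^{3/2})\right).
\end{align}
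This shows that $\nabla_zR(0,0)=0$. The symmetry of $R$ and \eqref{eq:R} then give $\nabla A(0)=4\nabla\varphi(0)$. Hence $H=he^{2\varphi}$ satisfies
\begin{align*}
\frac{\Delta_0H(0)}{H(0)}=\Delta_0\ln H(0)+\abs{\nabla\ln H(0)}^2=L(p)-8\pi,
\end{align*}
and the mean of $H$ over the circle $\abs z^2=s$ is $h(p)\left(1+\frac14(L(p)-8\pi)s+O(s^{3/2})\right)$. From \eqref{eq:sigma} and $s^2/(s+\varepsilon)=s+O(\varepsilon)$ we get
\begin{align*}
e^{\phi_\varepsilon}=\frac{1+2\pi s+O(s^{3/2}+\varepsilon)}{(s+\varepsilon)^2},
\end{align*}
uniformly on a small fixed disc $\set{s\leq s_0}$. Outside this disc $e^{\phi_\varepsilon}$ is bounded independently of $\varepsilon$. Therefore
\begin{align*}
\varepsilon\int_\Sigma he^{\phi_\varepsilon}
&=\pi h(p)\int_0^{s_0}\frac{\varepsilon}{(s+\varepsilon)^2}\left(1+\frac{L(p)}4s+O(s^{3/2}+\varepsilon)\right)\dif s+O(\varepsilon)\\
&=\pi h(p)\left(1+\frac{L(p)}4\,\varepsilon\ln\varepsilon^{-1}+O(\varepsilon)\right).
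\end{align*}
So $\phi_\varepsilon\in X$ for small $\varepsilon$. Taking the logarithm and subtracting it from \eqref{eq:energy} gives \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value} (ii)]
Let $m=\inf_XJ_{8\pi}$ and consider the positive measures
\begin{align*}
\nu_n=e^{u_n-E(u_n)}\dif\mu.
\end{align*}
Their masses are bounded by \eqref{eq:TM}, so a subsequence converges weakly to a measure $\nu$, and
\begin{align*}
\int_\Sigma h\dif\nu=\lim_{n\to\infty}e^{-J_{8\pi}(u_n)}=e^{-m}>0.
\end{align*}

Let $D$ be a conformal disc centered at a point of the support of $\nu$. Then $\liminf\nu_n(D')\geq\nu(D')>0$, so $\int_{\Sigma\setminus D}\abs{\nabla u_n}^2$ is bounded by \eqref{eq:outside}. If the support contained two points, we could apply this to two disjoint discs. Their complements cover $\Sigma$, which would contradict $\int_\Sigma\abs{\nabla u_n}^2\to\infty$. Hence $\nu=\alpha\delta_{p_0}$ with $\alpha h(p_0)=e^{-m}$, and in particular $h(p_0)>0$.

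Now take $D$ centered at $p_0$. The weight in \eqref{eq:sharp}, extended by zero, is continuous on $\Sigma$. Passing to the limit in \eqref{eq:sharp} gives $\alpha\leq\pi e^{1+A(p_0)/2}$, that is,
\begin{align*}
m\geq-1-\ln\pi-\left(\ln h(p_0)+\frac12A(p_0)\right)\geq\Lambda(h).
\end{align*}
By (i), both inequalities are equalities. Finally, $e^{u_n}\dif\mu/\int_\Sigma he^{u_n}=\nu_n/\int_\Sigma h\dif\nu_n$ converges weakly to $\delta_{p_0}/h(p_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply \eqref{eq:expansion} at a maximum point $p$ where \eqref{eq:DJLW} holds. There $L(p)>0$, so $m=\inf_XJ_{8\pi}<\Lambda(h)$. Let $u_n\in X$ be a minimizing sequence with $\int_\Sigma u_n=0$. By Theorem \ref{thm:value} (ii) and the Poincar\'e inequality it is bounded in $H^1(\Sigma)$, so we may assume that it converges weakly to some $u$. Since $E(u_n)\geq0$,
\begin{align*}
\int_\Sigma he^u=\lim_{n\to\infty}\int_\Sigma he^{u_n}=\lim_{n\to\infty}e^{E(u_n)-J_{8\pi}(u_n)}\geq e^{-m}>0.
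\end{align*}
Thus $u\in X$, and $J_{8\pi}(u)=m$ by the weak lower semicontinuity of $E$. As $X$ is open, every minimizer is a weak solution of \eqref{eq:KW}. The right-hand side lies in every $L^r$, $r<\infty$, so the solution is smooth by elliptic regularity.
\end{proof}

\begin{rem}\label{rem:sub}
Let $J_\rho$ denote the functional with $\frac1{2\rho}$ in place of $\frac1{16\pi}$. Suppose that $u_\varepsilon$ minimizes $J_{8\pi-\varepsilon}$ in $X$ and that $\int_\Sigma he^{u_\varepsilon}=1$. For each $u\in X$,
\begin{align*}
J_{8\pi}(u_\varepsilon)\leq J_{8\pi-\varepsilon}(u_\varepsilon)\leq J_{8\pi-\varepsilon}(u)\to J_{8\pi}(u),
\end{align*}
so $u_\varepsilon$ is a minimizing sequence for $J_{8\pi}$. In particular $E(u_\varepsilon)$ is bounded. A bound on $\int_\Sigma\abs{\nabla u_\varepsilon}^2$ would then bound $u_\varepsilon$ in $H^1$, and hence in $L^\infty$ by \eqref{eq:TM} and the equation for $u_\varepsilon$. Therefore Theorem \ref{thm:value} (ii) applies whenever $\max_\Sigma u_\varepsilon\to\infty$. Together with (i), this is \cite[Theorem 1.3]{SZ}, with the infimum taken over $X$.
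\end{rem}

\begin{rem}\label{rem:sign}
One may also try to minimize over all of $H^1(\Sigma)$, with $J_{8\pi}=+\infty$ where $\int_\Sigma he^u=0$. On $X^-=\set{u:\int_\Sigma he^u<0}$ this is the problem above for $-h$. Under the hypothesis of Theorem \ref{thm:main}, a global minimizer exists if $\abs he^{A/2}$ attains its maximum at a point where $h>0$. Indeed, either the minimizer in $X$ is global, or $\inf_{X^-}J_{8\pi}<\inf_XJ_{8\pi}<\Lambda(h)\leq\Lambda(-h)$. In the second case the proof of Theorem \ref{thm:main} applies to $-h$.

Without such an assumption a global minimizer need not exist. On a flat torus $K=0$ and $A$ is constant. Fix a conformal disc $D$, let $\chi=\exp\big(-2\abs z^2/(1-\abs z^2)\big)$ in $D$ and $\chi=0$ elsewhere, and put $h=1-(N+1)\chi$ with $N>0$. The maximum set of $h$ is $\Sigma\setminus D$, and there the left-hand side of \eqref{eq:DJLW} equals $8\pi$. We have $\chi\leq(1-\abs z^2)^2$ in $D$, and $-h\leq N\chi$ with strict inequality outside $D$. So \eqref{eq:sharp} gives
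\begin{align*}
J_{8\pi}>-1-\ln\pi-\ln N-\frac12A=\Lambda(-h)\qquad\text{on } X^-.
\end{align*}
By Theorem \ref{thm:value} (i), $\Lambda(-h)$ is the infimum over $X^-$. On $X$, the bound $h\leq1$ and \eqref{eq:TM} give a lower bound for $J_{8\pi}$ independent of $N$. For large $N$, the infimum over $H^1(\Sigma)$ is therefore $\Lambda(-h)$, and it is not attained.
\end{rem}

\end{document}
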